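\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Proof}{\noindent\underline{Proof:}\ }
\newcommand{\QED}{QED.\medskip}
\newcommand{\RMMI}{R_{\mathrm{MMI}}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\trans}{^{\mathrm{T}}}

\title{Minimum mutual information without the marginal assumption: rigidity of information decompositions in Gaussian and non-Gaussian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Barrett showed that, on Gaussian systems with a univariate target, only one partial information decomposition (PID) has a redundancy that depends on the source--target marginals alone. This is the minimum mutual information (MMI) PID. The marginal assumption is disputed, and several PIDs have been designed to avoid it. Here we show that it need not be assumed. It follows from non-negativity of the Williams--Beer decomposition for three sources, and also from the requirement that processing a source increase neither its redundant nor its unique information. This holds for Gaussian variables, for finite alphabets, and for arbitrary variables with finite mutual information. For Gaussian systems we find that: (i) with a univariate target, MMI is the only non-negative Williams--Beer decomposition for any given number $n\geq3$ of sources; (ii) the marginal assumption can be weakened to a modulus of continuity $\omega$ if and only if $\liminf_{t\to0}\omega(t)/\sqrt t=0$; (iii) with a target of any dimension, three data processing inequalities determine the PID, and none can be omitted; (iv) with a univariate target, any redundancy measure whose negative atoms total at most $\varepsilon$ is within $\sqrt{8\varepsilon}+5\varepsilon$ of MMI, and the order $\sqrt\varepsilon$ is optimal. The proofs rest on the fact that the dependence between sources can be changed at will, in many small steps, at arbitrarily small total cost in conditional mutual information.
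\end{abstract}

\section{Introduction}
A partial information decomposition (PID) \cite{WB} splits the information that two sources $Y$ and $Z$ carry about a target $X$ into a redundancy $R$, two unique informations $U$ and a synergy $S$. These are non-negative, $R$ is symmetric in the sources, and
\begin{align}
I(X;Y,Z)&=U(X;Y|Z)+U(X;Z|Y)+R(X;Y,Z)+S(X;Y,Z)\,,\label{eq:pid1}\\
I(X;Y)&=U(X;Y|Z)+R(X;Y,Z)\,,\\
I(X;Z)&=U(X;Z|Y)+R(X;Y,Z)\,.\label{eq:pid3}
\end{align}
One degree of freedom remains. Call a PID \emph{marginal} if $R$ depends only on the distributions of $(X,Y)$ and $(X,Z)$; this is assumption $(*)$ of Bertschinger et al.~\cite{BROJA}. Barrett \cite{Barrett} proved that, for jointly Gaussian variables with $X$ univariate, every marginal PID has the minimum mutual information (MMI) redundancy
\begin{equation}
\RMMI(X;Y,Z)=\min\{I(X;Y),I(X;Z)\}\,.
\end{equation}

Later work has enlarged the class of systems that can be treated. Venkatesh and Schamberg \cite{VS} traced the result to the Blackwell order, and extended it to multivariate targets when the two channels are comparable. Goswami and Merkley \cite{GM} treated further families with a univariate target. For the particular marginal PID of \cite{BROJA,GK}, known as BROJA, Zhao et al.~\cite{Zhao} proved that Gaussian couplings are optimal. Kolchinsky \cite{Kol} and Sheelo, Golan and Pakman \cite{SGP} have recently found its closed form for Gaussian targets of any dimension, and \cite{Kol} also treats Blackwell redundancy and union information for many sources.

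All of these results start from the premise that the source--target channels decide what is redundant or unique. That premise has been criticized \cite{Ince,James}, and the recent survey \cite{Liardi} lists it as an axiom in its own right. There are non-negative Gaussian PIDs, such as that of Kay and Ince \cite{KI}, in which redundancy responds to the correlation between the sources and differs from $\RMMI$. So it has seemed that one can escape Barrett's conclusion simply by declining his hypothesis.

Our key result is that the hypothesis follows from requirements that make no mention of marginals. One sufficient requirement is that the PID extend to a non-negative decomposition for three sources, as in the original framework of Williams and Beer. Another is that processing a source increase neither its redundant nor its unique information. Rauh et al.~\cite{Rauh14,Rauh19} proved monotonicity properties of this kind, and a triangle inequality, for the BROJA PID. We argue in the opposite direction, from the properties to the PID.

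Section \ref{sec:rotate} presents the mechanism: the noise in a Gaussian source can be exchanged for independent noise at vanishing cost in information. In Section \ref{sec:main} we use this to prove Barrett's theorem under a continuity condition that is implied by his hypothesis and by each of the two requirements above. There we also treat multivariate targets and any number of sources. Section \ref{sec:sharp} shows that the condition is exactly the right one, and Section \ref{sec:neg} gives a bound of optimal order for measures that allow negative atoms. In Section \ref{sec:general} we remove Gaussianity, and obtain as a by-product a new formula for the BROJA unique information.

\section{Notation and preliminaries}\label{sec:prelim}
Logarithms are natural and $[a]_+=\max\{a,0\}$. Random variables take values in standard Borel spaces, and we enlarge the probability space whenever convenient. A \emph{system} $(X;Y_1,\ldots,Y_n)$ is a target and a list of sources with $I(X;Y_1,\ldots,Y_n)<\infty$. We consider three classes: all systems, systems on finite alphabets, and Gaussian systems. In a Gaussian system the variables are finite-dimensional and jointly Gaussian, and $X$ has dimension $m$ and non-singular covariance $\Sigma(X)$. The covariance of the sources may be singular. Writing $\Sigma(X|Y)$ for the conditional covariance,
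\begin{equation}
I(X;Y)=\frac12\log\frac{\det\Sigma(X)}{\det\Sigma(X|Y)}\,.
\end{equation}

A PID on a class is a function $R$ of the joint distribution of its two-source systems, symmetric in the sources, for which the four quantities in \eqref{eq:pid1}--\eqref{eq:pid3} are non-negative. Conditions on a PID are imposed only within its class, so the Gaussian results assume nothing about non-Gaussian variables. Every PID satisfies
\begin{equation}
[I(X;Y)-I(X;Z)]_+\leq U(X;Y|Z)\leq I(X;Y|Z)\,.\label{eq:basic}
\end{equation}
We call $Y'$ a \emph{replica} of $Y$ if $(X,Y')$ and $(X,Y)$ have the same distribution. To measure how much two sources add to each other we use
\begin{equation}
d(Y,Y')=I(X;Y|Y')+I(X;Y'|Y)\,.
\end{equation}

For more sources we follow \cite{WB}. A \emph{redundancy measure} is a real function $R(X;V_1,\ldots,V_k)$ of the joint distribution, for $k\geq1$, that is symmetric in the $V_i$ and has $R(X;V)=I(X;V)$. Given a system with $n$ sources, write $Y_B=(Y_i)_{i\in B}$. Consider the non-empty antichains of non-empty subsets of $\{1,\ldots,n\}$, and put $\alpha\preceq\beta$ if every member of $\beta$ contains a member of $\alpha$. The \emph{atoms} $\Pi(\alpha)$ are defined by M\"obius inversion from
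\begin{equation}
R(\beta):=R\big(X;(Y_B)_{B\in\beta}\big)=\sum_{\alpha\preceq\beta}\Pi(\alpha)\,,
\end{equation}
where each $Y_B$ is a separate argument. View $\Pi$ as a signed measure and let $E_B=\{\alpha:\alpha\preceq\{B\}\}$. Then $E_A\subseteq E_B$ for $A\subseteq B$, and
\begin{equation}
\Pi(E_B)=I(X;Y_B)\,,\qquad R(\beta)=\Pi\Big(\bigcap_{B\in\beta}E_B\Big)\,.\label{eq:sets}
\end{equation}
The \emph{negative mass} of the system is $\sum_\alpha[-\Pi(\alpha)]_+$. The measure is \emph{non-negative on $n$ sources} if this vanishes for every $n$-source system in the class.

We will use the following standard fact:
\begin{equation}
\text{if $F\geq0$ is non-decreasing on sets, then $\beta\mapsto\min_{B\in\beta}F(B)$ has non-negative atoms.}\label{eq:min}
\end{equation}
Indeed, the atom at $\alpha$ is the Lebesgue measure of the set of $s\geq0$ for which $\alpha$ is the family of minimal sets with $F(B)>s$. In particular the MMI measure $\min_iI(X;V_i)$ is non-negative on any number of sources.

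\section{Gaussian noise can be exchanged at no cost}\label{sec:rotate}
We begin with an example, which we call the test system:
\begin{equation}
Y=X+N\,,\qquad Z=X+N'\,,\qquad X,N,N'\text{ independent standard Gaussians.}\label{eq:test}
\end{equation}
Here $I(X;Y|Z)=\frac12\log\frac32$, so \eqref{eq:basic} leaves room for unique information. Now pass from $Y$ to $Z$ through the sources $Y_t=X+N\cos\theta_t+N'\sin\theta_t$, where $\theta_t=\pi t/(2L)$. The calculation below gives
\begin{equation}
\sum_{t=0}^{L-1}I(X;Y_t|Y_{t+1})=\frac L2\log\Big(1+\frac12\tan^2\frac{\pi}{4L}\Big)\longrightarrow0\qquad(L\to\infty)\,.
\end{equation}
Thus a quantity that changes at each step by no more than the information gained or lost cannot change at all. The rotation is the interpolation of Maurey and Pisier \cite{Pisier}. The general version needs one small preliminary step, to keep all informations finite.

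\begin{lemma}\label{lem:gauss}
Let $(X;Y,Z)$ be a Gaussian system, $L\geq1$ an integer and $\eta>0$. There are replicas $Y_0,\ldots,Y_L$ of $Y$, with $Y_L$ independent of $Z$ given $X$, such that $(X;Y,Y_0,Z)$ and all $(X;Y_t,Y_{t+1},Z)$ are Gaussian systems, and
\begin{equation}
d(Y,Y_0)\leq\eta\,,\qquad I(X;Y_t|Y_{t+1})=I(X;Y_{t+1}|Y_t)\leq\frac{m}{2L^2}\,.
\end{equation}
\end{lemma}

\Proof Write $Y=\mu+HX+N$, with the noise $N$ centred and independent of $X$, and decompose $Z$ likewise. A Gaussian source carries finite information exactly when every linear functional of it with zero noise is constant. In that case $\Sigma(X|Y)^{-1}=\Sigma(X)^{-1}+J$, where $J=H\trans\Sigma(N)^{\dagger}H$ and $\dagger$ denotes the pseudoinverse.

Let $N_a,N_b$ be independent copies of $N$, jointly independent of $X$. Each
\[
V_\theta=\mu+HX+N_a\cos\theta+N_b\sin\theta
\]
is a replica of $Y$. Fix $\varphi\in(0,\pi/2]$ and put $\bar\theta=\theta+\varphi/2$ and $\gamma=\cos(\varphi/2)$. Then
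\begin{align*}
\tfrac12(V_{\theta+\varphi}+V_\theta)&=\mu+HX+\gamma\,(N_a\cos\bar\theta+N_b\sin\bar\theta)\,,\\
\tfrac12(V_{\theta+\varphi}-V_\theta)&=\sin(\varphi/2)\,(-N_a\sin\bar\theta+N_b\cos\bar\theta)\,.
\end{align*}
The two bracketed noises and $X$ are mutually independent. So the pair $(V_\theta,V_{\theta+\varphi})$ is exactly as informative as its average, for which $J$ is replaced by $\gamma^{-2}J$. Hence
\begin{equation}
I(X;V_\theta|V_{\theta+\varphi})=\frac12\log\frac{\det[\Sigma(X)^{-1}+\gamma^{-2}J]}{\det[\Sigma(X)^{-1}+J]}\leq\frac m2\log\gamma^{-2}\leq\frac m2\tan^2\frac\varphi2\,,\label{eq:step}
\end{equation}
and $I(X;V_{\theta+\varphi}|V_\theta)$ has the same value.

Take fresh independent copies $N',N''$ of $N$, and set
\[
N_0=N\cos\varphi+N'\sin\varphi\,,\qquad Y_t=\mu+HX+N_0\cos\theta_t+N''\sin\theta_t\,,
\]
with $\theta_t=\pi t/(2L)$. By \eqref{eq:step}, $d(Y,Y_0)\leq\eta$ for small $\varphi>0$. The other bound follows from \eqref{eq:step} and $\tan(\pi/(4L))\leq1/L$. The noise of $Y_L$ is $N''$, which gives the conditional independence.

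It remains to check finiteness. Suppose that $a\trans Y_t+b\trans Y_{t+1}+c\trans Z$ has zero noise. Its $N'$ and $N''$ components vanish separately, so $a\cos\theta_t+b\cos\theta_{t+1}$ and $a\sin\theta_t+b\sin\theta_{t+1}$ lie in $\ker\Sigma(N)$. Hence so do $a$ and $b$. Each of the three terms then has zero noise, and is constant. Similarly, if $a\trans Y+b\trans Y_0+c\trans Z$ has zero noise, its $N'$ component gives $b\in\ker\Sigma(N)$. Then $b\trans Y_0$ is constant, and so is $a\trans Y+c\trans Z$, because $I(X;Y,Z)<\infty$. \QED

No variable changes dimension in this construction. If $(X,Y,Z)$ has non-singular covariance, as in \cite{Barrett}, then so do all the systems in the lemma.

\section{Rigidity of PIDs on Gaussian systems}\label{sec:main}
In this section we first define the conditions that will take the place of the marginal assumption. We then prove the key result and specialize it to univariate targets.

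\subsection{Conditions on a PID}
Consider the following data processing inequalities. On the Gaussian class, the functions $f$ are linear.
\begin{itemize}
\item[(M1)] $R(X;f(Y),Z)\leq R(X;Y,Z)$.
\item[(M2)] $U(X;f(Y)|Z)\leq U(X;Y|Z)$.
\item[(M3)] $U(f(X);Y|Z)\leq U(X;Y|Z)$.
\end{itemize}
We call a PID \emph{monotone} if it satisfies (M1) and (M2).

Next let $\omega:[0,\infty)\to[0,\infty]$ be non-decreasing, and consider the bound
\begin{equation}
|R(X;Y,Z)-R(X;Y',Z)|\leq\omega\big(d(Y,Y')\big)\,.\label{eq:stable}
\end{equation}
We call a PID \emph{stable} if \eqref{eq:stable} holds for all systems $(X;Y,Y',Z)$, with some $\omega$ such that
\begin{equation}
\liminf_{t\downarrow0}\frac{\omega(t)}{\sqrt t}=0\,.\label{eq:omega}
\end{equation}
We call it \emph{weakly stable} if the same is required only when $Y'$ is a replica of $Y$. A marginal PID is weakly stable with $\omega=0$. Condition \eqref{eq:omega} implies that $\omega(t)\to0$ as $t\to0$, and that
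\begin{equation}
\liminf_{L\to\infty}L\,\omega(C/L^2)=0\qquad\text{for every }C>0\,,\label{eq:omegaL}
\end{equation}
where $L$ runs through the integers. To see this take $L=\lceil\sqrt{C/t}\,\rceil$, for which $L\,\omega(C/L^2)\leq(\sqrt{C/t}+1)\,\omega(t)$.

\begin{lemma}\label{lem:stable}
The following hold on each of the three classes.
\begin{itemize}
\item[(a)] A monotone PID is stable, with $\omega(t)=t$.
\item[(b)] If a redundancy measure has negative mass at most $\varepsilon$ on a system with $n\geq3$ sources, then
\begin{equation}
R(X;Y_1,Y_3)-R(X;Y_2,Y_3)\leq I(X;Y_1|Y_2)+\varepsilon\,,\label{eq:lip}
\end{equation}
and the four quantities that \eqref{eq:pid1}--\eqref{eq:pid3} assign to $(X;Y_1,Y_2)$ are at least $-\varepsilon$.
\item[(c)] A redundancy measure that is non-negative on $n$ sources, for some $n\geq3$, restricts to a stable PID.
\end{itemize}
\end{lemma}

\Proof (a) Apply (M1) and then (M2) to the combined source $V=(Y,Y')$:
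\begin{align*}
R(X;Y,Z)\leq R(X;V,Z)&=I(X;V)-U(X;V|Z)\\
&\leq I(X;V)-U(X;Y'|Z)=R(X;Y',Z)+I(X;Y|Y')\,.
\end{align*}
The same holds with $Y$ and $Y'$ exchanged.

(b) By \eqref{eq:sets}, $I(X;Y_1|Y_2)-R(X;Y_1,Y_3)+R(X;Y_2,Y_3)$ is the $\Pi$-integral of
\[
1_{E_{12}}-1_{E_2}-1_{E_1\cap E_3}+1_{E_2\cap E_3}\,.
\]
This function equals $1_{E_{12}\setminus E_1}$ on $E_3$ and $1_{E_{12}\setminus E_2}$ off $E_3$. It is therefore the indicator of a set, and every set has $\Pi$-measure at least $-\varepsilon$. The four quantities are the $\Pi$-measures of $E_1\cap E_2$, $E_1\setminus E_2$, $E_2\setminus E_1$ and $E_{12}\setminus(E_1\cup E_2)$.

(c) Add constant sources until there are $n$, and use (b) with $\varepsilon=0$. \QED

\subsection{The key result}
For a Gaussian system $(X;Y,Z)$, let $\lambda_1,\ldots,\lambda_m>0$ be the eigenvalues of $\Sigma(X|Y)^{-1}\Sigma(X|Z)$, and define
\begin{equation}
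U_-(X;Y|Z)=\frac12\Big[\sum_i\log\lambda_i\Big]_+\,,\qquad U_+(X;Y|Z)=\frac12\sum_i[\log\lambda_i]_+\,.
\end{equation}
Since $\frac12\sum_i\log\lambda_i=I(X;Y)-I(X;Z)$, the first is the MMI unique information. The second is the closed form of the BROJA unique information found in \cite{Kol,SGP}. It arose earlier as a secret key rate \cite{WO}.

\begin{theorem}\label{thm:main}
On the Gaussian class, with targets and sources of any dimension:
\begin{itemize}
\item[(a)] A PID is weakly stable if and only if it is marginal. In particular, a PID is marginal if it is monotone, or if it extends to a redundancy measure that is non-negative on three sources.
\item[(b)] Every weakly stable PID satisfies $U_-\leq U\leq U_+$. For a univariate target it is therefore the MMI PID.
\item[(c)] For a given system, every value in $[U_-,U_+]$ is the unique information of some redundancy measure that is non-negative on any number of sources.
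\item[(d)] Exactly one PID satisfies (M1)--(M3), namely $U=U_+$. It is also the only weakly stable PID that satisfies (M3).
\end{itemize}
\end{theorem}

\Proof (a) Let $R^\circ$ be the redundancy of the system that has the same source--target marginals as $(X;Y,Z)$, but whose sources are independent given $X$. For a weakly stable PID, Lemma \ref{lem:gauss} gives
\begin{equation}
|R(X;Y,Z)-R^\circ|\leq\omega(\eta)+L\,\omega(m/L^2)
\end{equation}
for all $\eta$ and $L$. By \eqref{eq:omegaL}, $R(X;Y,Z)=R^\circ$, which is determined by the marginals. The converse was noted above, and the last statement follows from Lemma \ref{lem:stable}.

(b) We recall the optimal coupling of \cite{Kol,SGP}. For the purpose of computing informations, centre $X$ and choose coordinates in which $\Sigma(X|Y)$ is the identity and $\Sigma(X|Z)=\mathrm{diag}(\lambda_i)$. Put $\Gamma=\mathrm{diag}(\min\{1,\lambda_i\})$. Let $V_Y$ be $\E[X|Y]$ plus independent centred Gaussian noise of covariance $\Sigma(X|Y)-\Gamma$, and define $V_Z$ likewise. Both have distribution $\mathcal N(0,\Sigma(X)-\Gamma)$. So there is a Gaussian triple $(V,\tilde Y,\tilde Z)$ with $(V,\tilde Y)$ distributed as $(V_Y,Y)$ and $(V,\tilde Z)$ as $(V_Z,Z)$. Let $\tilde X$ be $V$ plus independent $\mathcal N(0,\Gamma)$ noise. Then $(\tilde X;\tilde Y,\tilde Z)$ has the original source--target marginals, and
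\begin{equation}
I(\tilde X;\tilde Y|\tilde Z)\leq I(\tilde X;V)-I(X;Z)=\frac12\log\frac{\det\Sigma(X|Z)}{\det\Gamma}=U_+\,.\label{eq:coupling}
\end{equation}
By (a), $U$ is the same on the two systems. As in \cite[Lemma 3]{BROJA}, both bounds now follow from \eqref{eq:basic}. When $m=1$ they coincide.

(c) Let $T$ be the linear map that retains those of the above coordinates with $\lambda_i>1$, or $T=0$ if there are none. Then
\begin{equation}
I(TX;Y)-I(TX;Z)=U_+\,.\label{eq:T}
\end{equation}
Hold $T$ fixed. For all systems with an $m$-dimensional target define
\[
R_T(X;V_1,\ldots,V_k)=\min_iI(TX;V_i)+\min_iI(X;V_i|TX)\,,
\]
and use MMI for other targets. This is a redundancy measure by the chain rule, and its atoms are non-negative by \eqref{eq:min}. On the given system its unique information is $U_++[I(X;Y)-I(X;Z)-U_+]_+=U_+$. Convex combinations with MMI give the rest of the interval.

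(d) For any linear map $T$,
\begin{equation}
I(TX;Y)-I(TX;Z)\leq I(TX;Y|Z)\leq I(X;Y|Z)\,.\label{eq:Tbound}
\end{equation}
The left side depends only on the marginals. Applying this to the coupling in \eqref{eq:coupling}, and using \eqref{eq:T}, we obtain
\begin{equation}
U_+(X;Y|Z)=\max_T\,\{I(TX;Y)-I(TX;Z)\}\,.\label{eq:max}
\end{equation}
Hence $0\leq U_+\leq\min\{I(X;Y),I(X;Y|Z)\}$. Exchanging the sources inverts the $\lambda_i$, so
\[
I(X;Y)-U_+(X;Y|Z)=I(X;Z)-U_+(X;Z|Y)\,.
\]
Thus $U_+$ defines a PID. Formula \eqref{eq:max} gives (M2) and (M3). It also shows that processing $Y$ cannot decrease $U_+(X;Z|Y)$, which is (M1).

Conversely, let a weakly stable PID satisfy (M3). If $U_+=0$, then $U=0$ by (b). Otherwise, with $T$ as in \eqref{eq:T}, (M3) and \eqref{eq:basic} give $U(X;Y|Z)\geq U(TX;Y|Z)\geq U_+$, and (b) gives equality. Finally, (M1) and (M2) imply weak stability by Lemma \ref{lem:stable}. \QED

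By (b) and (c), non-negativity of the atoms determines the PID of a Gaussian system exactly when $\Sigma(X|Y)-\Sigma(X|Z)$ is positive or negative semidefinite. The measure $R_T$ depends on the coordinates of the target. Convex combinations of $U_-$ and $U_+$ give monotone PIDs that fill the same interval and are free of coordinates.

\subsection{Univariate targets and any number of sources}
The proofs of (a) and (b) never change the distribution of the target. They therefore apply to PIDs that are defined only for univariate targets.

\begin{corollary}\label{cor:mmi}
Consider Gaussian systems with a univariate target.
\begin{itemize}
\item[(a)] Each of the following properties characterizes the MMI PID: being marginal; being weakly stable; being stable; being monotone; extending to a redundancy measure that is non-negative on three sources.
\item[(b)] Let $n\geq3$. If a redundancy measure is non-negative on $n$ sources, then for every $n$-source system and every antichain $\beta$,
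\begin{equation}
R(\beta)=\min_{B\in\beta}I(X;Y_B)\,.\label{eq:nMMI}
\end{equation}
So all atoms of the Williams--Beer decomposition are determined.
\end{itemize}
\end{corollary}

\Proof (a) MMI has all five properties. Each of them implies weak stability, so Theorem \ref{thm:main}(b) applies.

(b) By Lemma \ref{lem:stable}(c) and part (a), the redundancy of any two sources is $\RMMI$. Let $A\in\beta$ minimize $I(X;Y_A)$. For every other $B\in\beta$,
\[
\Pi(E_A\setminus E_B)=I(X;Y_A)-R(X;Y_A,Y_B)=0\,.
\]
Since $\Pi\geq0$, it follows that $\Pi(\bigcap_{B\in\beta}E_B)=\Pi(E_A)$. \QED

\section{The conditions cannot be weakened}\label{sec:sharp}

\subsection{Each data processing inequality is needed}
The test system \eqref{eq:test} has $\RMMI=\frac12\log2$. Both of the following redundancies give $\frac12\log\frac43$ instead:
\begin{align}
R_1(X;Y,Z)&=[I(X;Y)+I(X;Z)-I(X;Y,Z)]_+\,,\\
R_2(X;Y,Z)&=\min\{I(X;Y)-U_+(X;Y|Z),\ I(Y;Z)\}\,.
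\end{align}
Both define PIDs on the Gaussian class; for $R_2$, the synergy is non-negative because $I(Y;Z)\geq I(X;Y)-I(X;Y|Z)$. The unique information of $R_1$ is $\min\{I(X;Y),I(X;Y|Z)\}$, which satisfies (M2) and (M3). The redundancy $R_2$ satisfies (M1), and its unique information $\max\{U_+,I(X;Y)-I(Y;Z)\}$ satisfies (M3). So neither (M1) nor (M2) can be omitted, even for a univariate target. MMI itself satisfies (M1) and (M2), so (M3) cannot be omitted from Theorem \ref{thm:main}(d) when $m\geq2$.

\subsection{The square root is the exact threshold}
For a source $V$ with $I(X;V)<\infty$, let
\[
\psi_V(x)=\Big(\frac{\mathrm dP_{X|V}}{\mathrm dP_X}(x)\Big)^{1/2}.
\]
This random function of $x$ is a non-negative unit vector in $L^2(\mathbb P\otimes P_X)$, where $\mathbb P$ is the underlying probability measure. The squared Hellinger distance $\int(\sqrt p-\sqrt q)^2$ is at most the Kullback--Leibler divergence, so
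\begin{equation}
\|\psi_{(V,V')}-\psi_V\|^2\leq I(X;V'|V)\,.\label{eq:hell}
\end{equation}
Put $h(Y,Z)=\|\psi_Y-\psi_Z\|$. This depends only on the joint distribution of $(X,Y,Z)$, and is at most $\sqrt2$. The triangle inequality, first through $\psi_{(Y,Z)}$ and then through the constant function $1$, gives
\begin{equation}
h(Y,Z)^2\leq2d(Y,Z)\,,\qquad h(Y,Z)^2\leq2[I(X;Y)+I(X;Z)]\,.\label{eq:h}
\end{equation}
Write $h_0$ for the value of $h(Y,Z)$ on the test system. The two posterior means there differ almost surely, so $h_0>0$.

\begin{theorem}\label{thm:sharp}
Let $\omega$ be non-decreasing. On Gaussian systems with a univariate target, imposing \eqref{eq:stable} for all replicas $Y'$ of $Y$ forces a PID to be MMI if and only if \eqref{eq:omega} holds. Moreover, for each $c\in(0,1]$ there is a PID on all systems that satisfies \eqref{eq:stable} for all $Y'$ with $\omega(t)=t+c\sqrt t$, and differs from MMI on the test system.
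\end{theorem}

\Proof Sufficiency of \eqref{eq:omega} is Corollary \ref{cor:mmi}(a). For the rest, define
\begin{equation}
R_h(X;Y,Z)=\min\Big\{I(X;Y),\ I(X;Z),\ \frac{I(X;Y)+I(X;Z)}2-\frac{h(Y,Z)^2}4\Big\}\,.
\end{equation}
By \eqref{eq:h}, the third entry is non-negative and is at least
\[
\tfrac12[I(X;Y)+I(X;Z)-d(Y,Z)]=I(X;Y)+I(X;Z)-I(X;Y,Z)\,.
\]
Hence $R_h$ defines a PID. So does $(1-c)\RMMI+cR_h$, which equals $\RMMI-ch_0^2/4$ on the test system.

Now replace $Y$ by $Y'$, and let $t=d(Y,Y')$. The term $h^2/4$ lies in $[0,\frac12]$, and changes by at most $\frac14\cdot2\sqrt2\,h(Y,Y')\leq\sqrt t$. The information $I(X;Y)$ changes by at most $t$, and not at all for a replica. So the mixture changes by at most $t+c\sqrt t$ in general, and by at most $c\min\{\sqrt t,\frac12\}$ for a replica. If \eqref{eq:omega} fails, then for small enough $c$ the latter bound is at most $\omega(t)$ for all $t$. \QED

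\section{Measures with negative atoms}\label{sec:neg}
Some redundancy measures, such as that of \cite{Ince}, deliberately allow negative atoms. The next result assumes no positivity, monotonicity or continuity, and shows how much negativity a departure from Theorem \ref{thm:main}(b) requires. We continue to write $U(X;Y|Z)=I(X;Y)-R(X;Y,Z)$.

\begin{theorem}\label{thm:neg}
Let $R$ be any redundancy measure on Gaussian systems with an $m$-dimensional target, and let $\varepsilon$ bound its negative mass on three-source systems. Then on every two-source system
\begin{equation}
U_--\varepsilon\leq U\leq U_++\sqrt{8m\varepsilon}+5\varepsilon\,.\label{eq:robust}
\end{equation}
In particular $|R-\RMMI|\leq\sqrt{8\varepsilon}+5\varepsilon$ when $m=1$. Conversely, there is an absolute constant $c_0>0$ such that, for all $m$ and $\varepsilon>0$, some such measure has $U\geq U_++c_0\sqrt{m\varepsilon}$ on some system.
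\end{theorem}

Thus the upper bound has the optimal order in both $m$ and $\varepsilon$ whenever $\varepsilon\leq m$.
\medskip

\Proof We may assume $0<\varepsilon<\infty$. By Lemma \ref{lem:stable}(b), both unique informations are at least $-\varepsilon$, which gives the lower bound.

Let $R^\circ$ be as in the proof of Theorem \ref{thm:main}. Apply \eqref{eq:lip} in both directions to each of the $L+1$ steps in Lemma \ref{lem:gauss}, and let $\eta\to0$. This gives
\[
|R(X;Y,Z)-R^\circ|\leq\frac m{2L}+(L+1)\varepsilon\,.
\]
The same bound holds for the coupling in \eqref{eq:coupling}. On that coupling $U\leq U_++\varepsilon$, because $S\geq-\varepsilon$. So on the original system $U\leq U_++m/L+(2L+3)\varepsilon$. The choice $L=\lceil\sqrt{m/(2\varepsilon)}\,\rceil$ gives \eqref{eq:robust}.

For the converse, write $X=(X^1,\ldots,X^m)$ and $X^{<j}=(X^1,\ldots,X^{j-1})$. Let $\psi^j_V$ be the vector $\psi$ of Section \ref{sec:sharp} for the target $X^j$ and the source $(X^{<j},V)$, and let $\psi^j_\emptyset$ be the one for the source $X^{<j}$. On a separate probability space, let $G_j$ be the centred Gaussian process indexed by the corresponding Hilbert space, with covariance equal to the inner product. For $\delta>0$ set
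\begin{align*}
F_j(V)&=I(X^j;V|X^{<j})+\delta\,G_j(\psi^j_V-\psi^j_\emptyset)\,,\\
R_\delta(X;V_1,\ldots,V_k)&=\sum_{j=1}^m\E\min_iF_j(V_i)\,,
\end{align*}
where the expectation is over $G_j$. The inner products involved depend only on the joint distribution of the system, and $R_\delta(X;V)=I(X;V)$ by the chain rule. So $R_\delta$ is a redundancy measure.

Fix a three-source system and an index $j$. Write $F(B)=F_j(Y_B)$, with $F(\emptyset)=0$. For $A\subset B$, the difference $F(A)-F(B)$ is distributed as $\delta\sigma\xi-s$, where $\xi$ is standard Gaussian, $s=I(X^j;Y_B|X^{<j},Y_A)$, and $\sigma^2\leq s$ by \eqref{eq:hell}. Therefore
\[
\E[F(A)-F(B)]_+\leq\tfrac14\delta^2\,\E[\xi]_+^2=\tfrac18\delta^2\,.
\]
The function $\bar F(B)=\max_{A\subseteq B}F(A)$ is non-negative and non-decreasing, so $\beta\mapsto\E\min_{B\in\beta}\bar F(B)$ has non-negative atoms by \eqref{eq:min}. There are $19$ pairs $A\subsetneq B\subseteq\{1,2,3\}$, so this function differs from $\beta\mapsto\E\min_{B\in\beta}F(B)$ by at most $19\delta^2/8$. M\"obius inversion on the three-source lattice is a fixed linear map. Summing over $j$, the negative mass of $R_\delta$ is thus at most $Cm\delta^2$, for an absolute constant $C$.

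Finally, take $m$ independent copies of the test system, so that $U_+=0$. For each $j$, $F_j(Y)-F_j(Z)$ is a centred Gaussian with standard deviation $\delta h_0$. Hence
\[
U(X;Y|Z)=\sum_j\E[F_j(Y)-F_j(Z)]_+=\frac{m\delta h_0}{\sqrt{2\pi}}\,.
\]
Choose $\delta=\sqrt{\varepsilon/(Cm)}$. \QED

\section{Non-Gaussian systems}\label{sec:general}
A general source has no additive noise to rotate. Nor does it help to resample a discrete source with a small probability $p$ at each step, since a step then typically costs order $p$ and about $1/p$ steps are needed. In this section we first construct a different chain between replicas, and then derive the marginal property for arbitrary distributions.

\subsection{A chain between two replicas}
The intermediate sources will be the positions of a walker on a star-shaped graph, with one arm for each symbol. Most of the time the walker starts on the arm $Y$, passes through the centre, and finishes on the arm $Y'$. Occasionally it is instead a decoy, which makes short excursions along a wrong arm. The decoys cause the information in the position to fade gradually towards the centre, so that a single step reveals very little. The walker keeps its direction between turning points, as in the lifted Markov chains of Diaconis, Holmes and Neal \cite{DHN}. It therefore needs a number of steps that is linear, and not quadratic, in the length of the arms.

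\begin{lemma}\label{lem:star}
Let $X$ be arbitrary, let $Y$ take values in a set of size $K\geq2$, and let $Y'$ be a replica of $Y$, coupled to it in any way. For all integers $M\geq2K$ and $L\geq1$ there are finite-valued $W_0,\ldots,W_{2ML}$ such that
\begin{equation}
d(W_t,W_{t+1})\leq\frac{2K}{ML^2}\,,\qquad d(Y,W_0)\leq2\eta_M\,,\qquad d(W_{2ML},Y')\leq2\eta_M\,.
\end{equation}
Here $\eta_M=H_2(K/M)+(K/M)\log K$, where $H_2$ is the binary entropy.
\end{lemma}

\Proof Identify the alphabet with the integers modulo $K$, and let $p_x(j)$ be the common probability of $Y=j$ and of $Y'=j$ given $X=x$. Put $D=ML$. The graph has a centre $o$ and $K$ arms, arm $j$ being the path $o,(j,1),\ldots,(j,D)$. Define
\[
g_i=\Big(\frac{[L+1-i]_+}{L}\Big)^2,\qquad a_k=g_k-g_{k+1}\,,\qquad\frac1\kappa=2D+2(K-1)\sum_{k=1}^Lka_k\,.
\]
Thus $g_1=1$, $g_i=0$ for $i>L$, and $\kappa\leq1/(2D)$.

Independently of all existing variables, draw an amplitude $A$, a phase $\Phi$ and a shift $\Xi$ as follows:
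\[
\mathbb P(A=D)=2D\kappa\,,\qquad\mathbb P(A=k)=2k(K-1)a_k\kappa\quad(1\leq k\leq L)\,;
\]
given $A$, the phase is uniform on $\{0,\ldots,2A-1\}$; and $\Xi$ is uniform on $\{1,\ldots,K-1\}$, independently of $(A,\Phi)$. For $0\leq t\leq2D$, let $\ell_t$ be the distance from $t+\Phi$ to the nearest multiple of $2A$, and let
\[
J_t=\begin{cases}Y+\Xi&\text{if }A<D\,,\\ Y&\text{if $A=D$ and }t+\Phi<2D\,,\\ Y'&\text{if $A=D$ and }t+\Phi\geq2D\,.\end{cases}
\]
Set $W_t=(J_t,\ell_t)$ if $\ell_t>0$, and $W_t=o$ otherwise. The label $J_t$ changes only on arrival at the centre, so $(W_t,W_{t+1})$ is always a directed edge of the graph.

We first find the distribution of one step. Given $A$, the pair $(\ell_t,\ell_{t+1})$ is uniform on the $2A$ pairs $(i-1,i)$ and $(i,i-1)$ with $1\leq i\leq A$. Given $X=x$ and $(A,\Phi)$, the arm of the edge is $j$ with probability $p_x(j)$ if $A=D$, and $(1-p_x(j))/(K-1)$ otherwise. Hence, given $X=x$, each direction of the $i$th edge of arm $j$ has probability
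\begin{equation}
\kappa f_i\,,\qquad\text{where }f_i=f_i(j,x)=p_x(j)+(1-p_x(j))\,g_i\,.\label{eq:flow}
\end{equation}
This does not depend on $t$, and is unchanged by reversing the edge. So all the $W_t$ are replicas of one another, and $d(W_t,W_{t+1})=2I(X;W_{t+1}|W_t)$.

Next we bound the cost of one step. The information $I(X;W_{t+1}|W_t)$ is at most the expected Kullback--Leibler divergence of the distribution of $W_{t+1}$ given $(X,W_t)$ from the uniform distribution on the neighbours of $W_t$. At the centre this divergence is zero, because $f_1=1$ for every $j$ and $x$. At the end of an arm it is also zero. Given $X=x$, a vertex $(j,i)$ with $i<D$ has probability $\kappa(f_i+f_{i+1})$, and its two neighbours are chosen in the ratio $f_i:f_{i+1}$. These are equal for $i>L$. Bounding the divergence by the $\chi^2$ divergence,
\begin{equation}
I(X;W_{t+1}|W_t)\leq\kappa\,\E\sum_j\sum_{i=1}^L\frac{(f_i-f_{i+1})^2}{f_i+f_{i+1}}\,.
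\end{equation}
We have $0\leq f_i-f_{i+1}\leq g_i-g_{i+1}$ and $f_i\geq g_i$. So each summand is at most
\[
\frac{(g_i-g_{i+1})^2}{g_i+g_{i+1}}\leq2(\sqrt{g_i}-\sqrt{g_{i+1}})^2=\frac2{L^2}\,.
\]
Therefore $I(X;W_{t+1}|W_t)\leq2\kappa K/L\leq K/(ML^2)$.

Finally we treat the two ends. If $A=D$ and $\Phi\neq0$, then $W_0$ lies on the arm $Y$ and $W_{2D}$ on the arm $Y'$, both away from the centre. This event fails with probability
\[
2\kappa(K-1)\sum_kka_k+\kappa\leq2\kappa KL\leq K/M\leq\tfrac12\,.
\]
By Fano's inequality \cite{CT}, $H(Y|W_0)$ and $H(Y'|W_{2D})$ are at most $\eta_M$. Hence so are $I(X;Y|W_0)$ and $I(X;Y'|W_{2D})$. The variable $W_0$ is a function of $Y$ and independent randomness, so $I(X;W_0|Y)=0$. It follows that $I(X;W_{2D})=I(X;W_0)\leq I(X;Y')$, and then the chain rule gives $I(X;W_{2D}|Y')\leq I(X;Y'|W_{2D})\leq\eta_M$. \QED

\subsection{The marginal property for arbitrary distributions}
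The BROJA unique information \cite{BROJA} is
\begin{equation}
\Ut(X;Y|Z)=\inf I(\tilde X;\tilde Y|\tilde Z)\,,
\end{equation}
where the infimum is over all joint distributions with the same source--target marginals as $(X;Y,Z)$. The source $Y$ is below $Z$ in the Blackwell order if one of these distributions is a Markov chain $\tilde X\to\tilde Z\to\tilde Y$.

\begin{theorem}\label{thm:general}
The following hold on the class of finite-alphabet systems, and on the class of all systems.
\begin{itemize}
\item[(a)] Every stable PID is marginal. This includes every monotone PID, and every PID that extends to a redundancy measure non-negative on three sources.
\item[(b)] For a given system, the values of $U(X;Y|Z)$ over all stable PIDs, or over all monotone PIDs, form exactly the interval from $[I(X;Y)-I(X;Z)]_+$ to $\Ut(X;Y|Z)$. In particular, a stable PID agrees with MMI whenever the sources are comparable in the Blackwell order.
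\item[(c)] If a redundancy measure is non-negative on $n\geq3$ sources, then for $k<n$ the value $R(X;V_1,\ldots,V_k)$ depends only on the distributions of the pairs $(X,V_i)$.
\item[(d)] With the infimum taken over all finite chains of sources $Y=W_0,W_1,\ldots,W_r=Z$,
\begin{equation}
\Ut(X;Y|Z)=\inf\sum_{t=0}^{r-1}I(X;W_t|W_{t+1})\,.\label{eq:path}
\end{equation}
Thus $\Ut$ is the largest function of the joint distribution that is bounded by $I(X;Y|Z)$ and satisfies the triangle inequality in the sources.
\end{itemize}
\end{theorem}

\Proof (a) Let $Y'$ be a replica of $Y$ that is independent of $(Y,Z)$ given $X$. Then $I(X;Y',Z)\leq I(X;Y)+I(X;Z)<\infty$, and the distribution of $(X,Y',Z)$ is determined by the marginals. It suffices to show that $R(X;Y,Z)=R(X;Y',Z)$.

Fix $\eta>0$. Mutual information is the supremum of its values over finite quantizations \cite[Section 8.5]{CT}. So there is a function $q$, with values in a set of finite size $K\geq2$, such that
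\[
d(Y,q(Y))=d(Y',q(Y'))=I(X;Y)-I(X;q(Y))\leq\eta\,.
\]
Apply Lemma \ref{lem:star} to $q(Y)$ and $q(Y')$, with $M$ fixed so large that $2\eta_M\leq\eta$. This gives a chain
\begin{equation}
Y,\ q(Y),\ W_0,\ldots,W_{2ML},\ q(Y'),\ Y'\,.\label{eq:chain}
\end{equation}
Any two consecutive members form a system together with $Z$, since adding finite-valued sources keeps the information finite. Stability gives
\[
|R(X;Y,Z)-R(X;Y',Z)|\leq4\omega(\eta)+2ML\,\omega\Big(\frac{2K}{ML^2}\Big)\,.
\]
Take the lower limit as $L\to\infty$, using \eqref{eq:omegaL}, and then let $\eta\to0$.

(b) By (a) and \eqref{eq:basic}, the values lie in the stated interval. The MMI PID is monotone, and convex combinations of monotone PIDs are monotone. So it remains to check that $\Ut$ defines a monotone PID. For finite alphabets this is known \cite{BROJA,Rauh14}, as is the triangle inequality \cite{Rauh19}
\begin{equation}
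\Ut(X;Y|Z)\leq\Ut(X;Y|W)+\Ut(X;W|Z)\,.\label{eq:triangle}
\end{equation}
Here is the argument in general. Given joint distributions for $(X,Y,W)$ and $(X,W,Z)$, join them so that $Y$ and $Z$ are independent given $(X,W)$. Then
\[
I(X;Y|Z)\leq I(X;W|Z)+I(X,Z;Y|W)=I(X;W|Z)+I(X;Y|W)\,,
\]
which proves \eqref{eq:triangle}. The sum $\Ut(X;Y|Z)+I(X;Z)$ is symmetric in the sources. The given distribution shows that $\Ut\leq I(X;Y|Z)$, and the conditionally independent one that $\Ut\leq I(X;Y)$. So $\Ut$ defines a PID. Since $\Ut(X;f(Y)|Y)=0$, \eqref{eq:triangle} gives $\Ut(X;f(Y)|Z)\leq\Ut(X;Y|Z)$ and $\Ut(X;Z|Y)\leq\Ut(X;Z|f(Y))$. These are (M2) and (M1). Lastly, if $Y$ is below $Z$ in the Blackwell order then $\Ut(X;Y|Z)=0$, so $R=I(X;Y)=\RMMI$.

(c) Adjoin a replica $V_{k+1}$ of $V_1$ that is independent of $(V_1,\ldots,V_k)$ given $X$, and add constant sources until there are $n$. Two replicas are each below the other in the Blackwell order. By Lemma \ref{lem:stable}(c) and part (b), $\Pi(E_1\setminus E_{k+1})=\Pi(E_{k+1}\setminus E_1)=0$. Since $\Pi\geq0$, \eqref{eq:sets} shows that replacing $V_1$ by $V_{k+1}$ leaves the redundancy unchanged. Repeating this for each source leads to the system whose sources are independent given $X$, which is determined by the marginals.

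(d) By \eqref{eq:triangle}, every chain has a sum of at least $\Ut(X;Y|Z)$. Conversely, given $\eta>0$, construct a replica $Y'$ of $Y$, jointly with $(X,Y,Z)$, such that $I(X;Y'|Z)\leq\Ut(X;Y|Z)+\eta$. Lemma \ref{lem:star} allows any coupling of the replicas, so we may join $Y$ to $Y'$ by the chain \eqref{eq:chain} and then step to $Z$. The sum is at most $\Ut(X;Y|Z)+5\eta+4K/L$. Letting $L\to\infty$ and then $\eta\to0$ proves \eqref{eq:path}. Any function with the two stated properties is bounded by the sum along every chain, and hence by $\Ut$. \QED

\section{Discussion}

\subsection{Summary}
We have shown that the marginal assumption in Barrett's theorem is a consequence of data processing in the sources, and also of non-negativity for three sources. For Gaussian systems with a univariate target, the framework of Williams and Beer therefore has exactly one non-negative solution once there are three or more sources. The continuity needed for the two-source conclusion has an exact threshold, at the square root of the conditional mutual information. For a multivariate target the same requirements leave precisely the interval between the MMI and BROJA values, and data processing in the target selects the latter.

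These results give the price of letting redundancy respond to the dependence between sources, as in \cite{KI}. Any such PID must violate (M1) or (M2), and every extension of it to three sources must have negative atoms. For a univariate Gaussian target, a small departure $\delta$ from MMI requires a supremal negative mass of at least $(1-o(1))\delta^2/8$.

\subsection{Final remarks}
Theorem \ref{thm:general} allows infinite-dimensional sources, so it covers the infinite pasts of the autoregressive processes studied in \cite{Barrett}. For a univariate target, such a Gaussian source is equivalent in the Blackwell order to the scalar $\E[X|Y]$, and any two are comparable. Every stable PID on the class of all systems thus gives the MMI values there too.

The results have some limits. Our proofs compare different systems, so they rely on the usual convention that the redundancy of given sources does not depend on which other sources are being considered. The quantitative bound of Theorem \ref{thm:neg} is proved only for Gaussian systems, and we have not found its best constant or its counterpart for finite alphabets. Finally, Theorem \ref{thm:general}(c) covers every $k$ for a measure that is non-negative on any number of sources, but for a single $n$ it leaves the case $k=n$ open.

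\begin{thebibliography}{99}
\bibitem{WB} P.~L. Williams and R.~D. Beer, Nonnegative decomposition of multivariate information, arXiv:1004.2515 (2010).
\bibitem{BROJA} N. Bertschinger, J. Rauh, E. Olbrich, J. Jost and N. Ay, Quantifying unique information, \textit{Entropy} \textbf{16}, 2161 (2014).
\bibitem{Barrett} A.~B. Barrett, Exploration of synergistic and redundant information sharing in static and dynamical Gaussian systems, \textit{Phys. Rev. E} \textbf{91}, 052802 (2015); arXiv:1411.2832.
\bibitem{VS} P. Venkatesh and G. Schamberg, Partial information decomposition via deficiency for multivariate Gaussians, arXiv:2105.00769 (2021).
\bibitem{GM} C. Goswami and A. Merkley, Analytically deriving partial information decomposition for affine systems of stable and convolution-closed distributions, \textit{Advances in Neural Information Processing Systems} (2024).
\bibitem{GK} V. Griffith and C. Koch, Quantifying synergistic mutual information, in \textit{Guided Self-Organization: Inception} (Springer, 2014).
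\bibitem{Zhao} W. Zhao, A. Balachandran, C. Tian and P.~P. Liang, Partial information decomposition via normalizing flows in latent Gaussian distributions, arXiv:2510.04417 (2025).
\bibitem{Kol} A. Kolchinsky, Redundancy and synergy in multivariate Gaussians via the Blackwell order, arXiv:2610.07360 (2026).
\bibitem{SGP} O. Sheelo, T. Golan and A. Pakman, Gaussian BROJA partial information decomposition in closed form, arXiv:2610.13464 (2026).
\bibitem{Ince} R.~A.~A. Ince, Measuring multivariate redundant information with pointwise common change in surprisal, \textit{Entropy} \textbf{19}, 318 (2017).
\bibitem{James} R.~G. James, J. Emenheiser and J.~P. Crutchfield, Unique information and secret key agreement, arXiv:1811.01745 (2018).
\bibitem{Liardi} A. Liardi, K.~J.~A. Down, G. Blackburne, M. Neri and P.~A.~M. Mediano, The mathematical landscape of partial information decomposition: a comprehensive review of properties and measures, arXiv:2603.06678 (2026).
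\bibitem{KI} J.~W. Kay and R.~A.~A. Ince, Exact partial information decompositions for Gaussian systems based on dependency constraints, \textit{Entropy} \textbf{20}, 240 (2018).
\bibitem{Rauh14} J. Rauh, N. Bertschinger, E. Olbrich and J. Jost, Reconsidering unique information: towards a multivariate information decomposition, \textit{Proc. IEEE International Symposium on Information Theory} (2014).
\bibitem{Rauh19} J. Rauh, P.~K. Banerjee, E. Olbrich and J. Jost, Unique information and secret key decompositions, arXiv:1901.08007 (2019).
\bibitem{Pisier} G. Pisier, Probabilistic methods in the geometry of Banach spaces, in \textit{Probability and Analysis}, Lecture Notes in Mathematics 1206 (Springer, 1986).
\bibitem{WO} S. Watanabe and Y. Oohama, Secret key agreement from vector Gaussian sources by rate limited public communication, \textit{IEEE Trans. Inf. Forensics Security} \textbf{6}, 541 (2011).
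\bibitem{DHN} P. Diaconis, S. Holmes and R.~M. Neal, Analysis of a nonreversible Markov chain sampler, \textit{Ann. Appl. Probab.} \textbf{10}, 726 (2000).
\bibitem{CT} T.~M. Cover and J.~A. Thomas, \textit{Elements of Information Theory}, 2nd ed. (Wiley, 2006).
\end{thebibliography}

\end{document}
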